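\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\QT}{\mathcal{QT}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Met}{MMet}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Ext}{Ext}
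\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The geometric boundary of the space of grafted surfaces\\ via the Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monti proved that half-translation surfaces form a boundary for the space of complex projective structures on a closed surface, each structure being equipped with its Thurston metric scaled to unit area. We give a short proof by a normal family argument. Under magnification a large Schwarzian derivative becomes constant, and a map with constant Schwarzian has a Euclidean Thurston metric. We also recover Monti's Gromov--Hausdorff estimate for deflation, with an explicit constant, by comparing the areas of two tubes, and we deduce his continuity theorem for inflation.
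\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq2$, with Teichm\"uller space $\T(S)$. We write $\QT(S)$ for the bundle of non-zero holomorphic quadratic differentials over $\T(S)$. Each $q\in\QT(S)$ makes $S$ a half-translation surface, with singular flat metric $|q|$. Up to scale, this metric depends only on the class of $q$ in $\P_\C\QT(S)=\QT(S)/\C^*$.

\paragraph{Grafting}
Grafting thickens a measured lamination $\lambda$ on a hyperbolic surface $X$ into a flat region. By a theorem of Thurston, the resulting surfaces $\Gr(X,\lambda)$ are exactly the points of the space $\PT(S)$ of marked complex projective structures, each carrying its Thurston metric. Calderon and Farre \cite{CF21} attach to the same data, for $\lambda\neq0$, a half-translation surface $\O(X,\lambda)$ whose area is the length $\ell_X(\lambda)$.

Monti \cite{Mon24} placed grafted and half-translation surfaces, up to scale, in one space $\P\Met(S)$. Its topology is that of Lipschitz convergence away from cone points.

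\paragraph{Main results}
Our purpose is to give a simpler proof of the main theorem of \cite{Mon24}.

\begin{maintheorem}[Monti]\label{main:bord}
The natural maps from $\PT(S)$ and $\P_\C\QT(S)$ to $\P\Met(S)$ are embeddings. The image of the first is open and dense, and the image of the second is its boundary:
$$\bar{\PT(S)}=\PT(S)\cup\P_\C\QT(S).$$
\end{maintheorem}

The original proof approximates $q$ by the surfaces $\O^{-1}(nq)$. It uses the bijectivity of $\O$ \cite{CF21} and its continuity properties \cite{CF24}, and it builds a deflation map $\Gr(X,\lambda)\to\O(X,\lambda)$ from train tracks. Estimates for the lengths of pulled-back arcs then give Gromov--Hausdorff convergence, and a theorem of Nagano turns this into Lipschitz convergence.

We approximate $q$ instead by the projective structures with Schwarzian derivative $nq$. They all live on the Riemann surface of $q$, so the comparison map is the identity, and only a conformal factor has to be computed. After magnification by $\sqrt n$ around any point, the Schwarzian tends to a constant. It follows that the Thurston metric divided by $2n$ tends to $|q|$, uniformly on the whole surface. None of the ingredients listed above is needed. The proof also identifies $\P\Met(S)$ with a $\CP^{3g-3}$-bundle over $\T(S)$, in agreement with the description of the fibres in the introduction of \cite{Mon24}.

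The other two main theorems of \cite{Mon24} concern the map $\O$. They play no role in our proof of Theorem \ref{main:bord}, but they too have short proofs, which we include. The \emph{distortion} of a map $\psi$ between metric spaces is
$$\dis\psi=\sup_{x,y}|d(\psi(x),\psi(y))-d(x,y)|.$$

\begin{maintheorem}[Monti, with an explicit constant]\label{main:defl}
Suppose $\ell_X(\lambda)>1$, and scale $\Gr(X,\lambda)$ and $\O(X,\lambda)$ to unit area. If the second surface has injectivity radius at least $\epsilon$, then there is a continuous map $\Gr(X,\lambda)\to\O(X,\lambda)$, respecting the markings, of distortion at most $21g\,\epsilon^{-1}\ell_X(\lambda)^{-1/2}$. In particular
$$d_{GH}(\Gr(X,\lambda),\O(X,\lambda))\leq\frac{11g}{\epsilon}\,\ell_X(\lambda)^{-1/2}.$$
\end{maintheorem}

\begin{maintheorem}[Monti]\label{main:infl}
Define $\Infl:\QT(S)\cup\P_\C\QT(S)\to\bar{\PT(S)}$ to be $\Gr\circ\,\O^{-1}$ on $\QT(S)$ and the identity on $\P_\C\QT(S)$. Then $\Infl$ is a bijection onto the complement of the hyperbolic surfaces, and it is continuous at each point of $\P_\C\QT(S)$.
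\end{maintheorem}

\paragraph{Earlier work}
The three statements, and the deflation of grafted surfaces, are due to Monti, building on \cite{CF21}. The Thurston metric and the Schwarzian were compared by Dumas \cite{Dum07}. It is a classical principle that a projective structure resembles the exponential map far from the zeros of its Schwarzian. It was exploited by Dumas \cite{Dum17}, and by Baba \cite{Bab23,Bab25}, who compares the grafting data with the flat structure in that region. Proposition \ref{prop:limit} is a soft form of this principle, whose proof needs no estimates and works at the zeros as well.

Our proof of Theorem \ref{main:defl} is a quantitative instance of Lipschitz-volume rigidity, for which see \cite{LW13,MN23}. The idea of bounding lengths by the area of the hyperbolic part already appears in \cite{Mon24}, where it handles one of several types of arcs. Here one area comparison gives the whole estimate.

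\paragraph{Outline of the paper}
Section \ref{sec:preface} fixes definitions and lists classical facts. Section \ref{sec:thurston} contains the magnification argument, which shows that $\PT(S)$ is dense. Section \ref{sec:moduli} proves the embedding statements and completes Theorem \ref{main:bord}. Section \ref{sec:ortho} introduces the map $\O$, and Sections \ref{sec:deflation} and \ref{sec:inflation} prove Theorems \ref{main:defl} and \ref{main:infl}.

\section{Preface}\label{sec:preface}

This section collects the background. For projective structures we refer to \cite{KT92,KP94} and to the survey \cite{Dum09}. A continuous map between marked surfaces is called \emph{compatible} if it respects the markings up to homotopy. Such a map has degree one, so it is onto.

\subsection{Thurston metric}

Let $\Delta$ be the unit disc, and let $f:\Omega\to\CP^1$ be holomorphic and locally injective on a domain $\Omega\subset\C$. Call a holomorphic map $j:\Delta\to\Omega$ \emph{admissible} for $f$ if $f\circ j$ is the restriction of a M\"obius transformation. Admissible maps are injective. Put
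$$\rho_f(z)=\inf\left\{\frac{2}{|j'(0)|}\;:\; j\text{ admissible for } f,\ j(0)=z\right\}.$$
Post-composing $f$ with a M\"obius transformation does not change $\rho_f$, and $\rho_{f\circ a}=|a'|\,\rho_f\circ a$ for complex affine $a$. If $f:\Delta\to\CP^1$ is the developing map of a projective structure on $Y=\Delta/\Gamma$, then $\rho_f^2|dz|^2$ descends to the \emph{Thurston metric} on $Y$.

Write $\ML(S)$ for the space of non-zero measured laminations. We use the following classical facts.
\begin{enumerate}[(T1)]
\item Grafting is a homeomorphism $\Gr:\T(S)\times(\ML(S)\cup\{0\})\to\PT(S)$. For a weighted multicurve $\mu=\sum a_i\gamma_i$, the Thurston metric of $\Gr(X,\mu)$ is that of $X$ with each geodesic $\gamma_i$ replaced by a Euclidean cylinder of height $a_i$.
\item The Thurston metric is a $C^{1,1}$ Riemannian metric whose curvature is non-positive almost everywhere. The surface $\Gr(X,\lambda)$ has an open subset, its \emph{hyperbolic part}, which is a copy of $X\setminus\lambda$ both metrically and projectively. The area of this subset is $4\pi(g-1)$.
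\end{enumerate}
Grafted and half-translation surfaces are thus non-positively curved. Their universal covers are CAT(0) planes, in which geodesic segments extend to lines \cite{BH99}. As in \cite{Mon24}, the injectivity radius is half the systole $\sys$, the least length of an essential loop. The systole is continuous on $\QT(S)$.

\subsection{Schwarzian derivative}

The Schwarzian of $f$ is $\Sch f=(f''/f')'-\frac12(f''/f')^2$. On a simply connected domain containing $0$, it determines $f$ up to a M\"obius transformation. Explicitly, the solution of $\Sch f=\phi$ with $f(w)=w+O(w^3)$ is $u_1/u_2$, where
\begin{equation}\label{eq:ode}
u_i''+\tfrac12\phi\, u_i=0,\qquad (u_1,u_1')(0)=(0,1),\quad (u_2,u_2')(0)=(1,0).
\end{equation}
Let $\QT_0(S)$ be the vector bundle obtained by adding the zero section to $\QT(S)$. The Schwarzian of the developing map gives a homeomorphism $\PT(S)\to\QT_0(S)$ over $\T(S)$. We write $Z(\phi)$ for the structure with Schwarzian $\phi$, equipped with its Thurston metric.

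If $(Y_n,\phi_n)\to(Y,\phi)$ in $\QT_0(S)$, we can uniformize so that the lifts of $\phi_n$ to $\Delta$ converge locally uniformly to the lift of $\phi$, and so that there are compatible diffeomorphisms $Y\to Y_n$ whose lifts tend to the identity locally in $C^1$.

Compactifying each fibre to a complex projective space gives a manifold
$$\bar{\QT_0(S)}=\QT_0(S)\cup\P_\C\QT(S),$$
whose projection to $\T(S)$ is proper. Here $\phi_n\to[q]$ means that $\phi_n/c_n\to q$ for some complex numbers $c_n\to\infty$. The domain of $\Infl$ carries the subspace topology.

\subsection{Lipschitz topology}

The space $\P\Met(S)$ consists of the marked grafted and half-translation surfaces, scaled to unit area, up to compatible isometry. A basic neighbourhood of $W$ is given by a number $\delta>0$ and a compact set $K\subset W$ containing no cone point.\footnote{In \cite{Mon24} the neighbourhoods are written with open sets. We take these to be relatively compact in the complement of the cone points, following the description there in terms of uniform convergence on compact sets.} It consists of those $W'$ for which some compatible homeomorphism $W\to W'$ is $(1+\delta)$-bilipschitz on $K$. Countably many pairs $(\delta,K)$ suffice, so we may argue with sequences.

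We say that marked surfaces $W_n$, of any area, converge \emph{uniformly} to $W$ if their metric tensors, pulled back by suitable compatible diffeomorphisms, converge uniformly to that of $W$. The tensor $|q|$ is continuous and vanishes at the cone points. For example, $q_n\to q$ implies that $|q_n|\to|q|$ uniformly.

\begin{lemma}\label{lem:uniform}
If $W_n\to W$ uniformly, then the areas converge. Moreover, the diffeomorphisms $W\to W_n$ have distortion tending to $0$, and they are $(1+o(1))$-bilipschitz on each compact set $K$ containing no cone point.
\end{lemma}

\begin{proof}
The claim on areas is clear. The ratio of the tensors tends to $1$ uniformly outside any neighbourhood of the set $F$ of cone points of $W$, so we may assume $F\neq\emptyset$. Surround these points by disjoint coordinate discs of diameter less than $\delta$, both in $W$ and, for large $n$, in $W_n$. Any path can be shortcut so that it crosses each disc at most once, at a cost of at most $\delta$ per disc. So the distortion is at most $|F|\delta+o(1)$, where $\delta$ is arbitrary.

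This gives the bilipschitz bound for pairs in $K$ at distance at least $d(K,F)/3$. For closer pairs and large $n$, the shortest paths of both metrics stay within $d(K,F)/2$ of $K$, where the ratio of the tensors tends to $1$.
\end{proof}

\section{Thurston metric of a large Schwarzian}\label{sec:thurston}

This section proves the following proposition, which is the heart of Theorem \ref{main:bord}.

\begin{proposition}\label{prop:limit}
Let $\phi_n\in\QT_0(S)$.
\begin{enumerate}[i.]
\item If $\phi_n\to\phi$ in $\QT_0(S)$, then $Z(\phi_n)\to Z(\phi)$ uniformly.
\item If $\phi_n/c_n\to q\in\QT(S)$ with $c_n\to\infty$, then $Z(\phi_n)$, with its metric tensor divided by $2|c_n|$, converges uniformly to $|q|$.
\end{enumerate}
\end{proposition}

We need one computation and one continuity property.

\begin{lemma}\label{lem:model}
If $f:\C\to\CP^1$ has constant Schwarzian $b$, then $\rho_f(0)^2=2|b|$.
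\end{lemma}

\begin{proof}
If $b=0$, then $f$ is M\"obius. Every map $z\mapsto Rz$ with $R>0$ is admissible, so $\rho_f(0)=0$. Otherwise write $b=-c^2/2$, so that we may take $f(w)=e^{cw}$. The admissible maps fixing $0$ are $j=c^{-1}\log M$, where $M$ is M\"obius, $M(0)=1$, and $M$ omits $0$ and $\infty$ on $\Delta$. That is,
$$j(z)=\frac1c\log\frac{1+\alpha z}{1+\beta z},\qquad |\alpha|,|\beta|\leq1,\quad\alpha\neq\beta.$$
The largest value of $|j'(0)|=|\alpha-\beta|/|c|$ is $2/|c|$. Hence $\rho_f(0)=|c|$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\Omega$ be either a Euclidean disc containing $0$ or the plane. Let $\Omega_n\ni0$ be Euclidean discs that converge to $\Omega$ in the first case, and eventually contain each compact set in the second. Let $f_n:\Omega_n\to\CP^1$ and $f:\Omega\to\CP^1$ be holomorphic and locally injective, with $\Sch f_n\to\Sch f$ locally uniformly on $\Omega$. Then $\rho_{f_n}(0)\to\rho_f(0)$.
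\end{lemma}

\begin{proof}
Normalize all the maps to be $w+O(w^3)$ at $0$. By \eqref{eq:ode}, $f_n\to f$ locally uniformly in the spherical metric.

Let $j$ be admissible for $f$ with $j(0)=0$, let $M$ be the M\"obius transformation $f\circ j$, and let $0<s<1$. The maps $M^{-1}\circ f_n\circ j$ tend to the identity locally uniformly on $\Delta$, and they fix $0$ with derivative $1$. By Rouch\'e's theorem, for large $n$ they have inverse branches $k_n$ on $s\Delta$ fixing $0$. Then $z\mapsto j(k_n(sz))$ is admissible for $f_n$ and has derivative $sj'(0)$ at $0$. As $s$ and $j$ are arbitrary, $\limsup\rho_{f_n}(0)\leq\rho_f(0)$.

Conversely, suppose that $\rho_{f_n}(0)<a$ along a subsequence. Choose $j_n$ admissible for $f_n$ with $j_n(0)=0$ and $|j_n'(0)|>2/a$. After pre-composing with a linear contraction, we have $j_n'(0)=2/a$. The $j_n$ are injective, so by Koebe's compactness theorem for normalized univalent functions a subsequence converges locally uniformly to an injective map $j:\Delta\to\C$. Its image is open and lies in $\bar\Omega$, hence in $\Omega$. Now $f\circ j=\lim f_n\circ j_n$ is a non-constant limit of M\"obius transformations, so it is M\"obius. Thus $j$ is admissible for $f$, and $\rho_f(0)\leq a$. This shows $\rho_f(0)\leq\liminf\rho_{f_n}(0)$.
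\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Lift the differentials to $\Delta$ as in Section \ref{sec:preface}, and let $f_n$ be the developing maps, so that $\Sch f_n=\phi_n$. It suffices to show that the conformal factors converge locally uniformly, which we test on an arbitrary convergent sequence $z_n\to z$ in $\Delta$.

For (i), apply Lemma \ref{lem:cont} to the maps $w\mapsto f_n(z_n+w)$.

For (ii), choose $t_n$ with $t_n^2=c_n$ and put $F_n(w)=f_n(z_n+w/t_n)$. The domains $t_n(\Delta-z_n)$ of these maps eventually contain each compact set, and
$$\Sch F_n(w)=c_n^{-1}\phi_n(z_n+w/t_n)\longrightarrow q(z)$$
locally uniformly on $\C$. The limit does not depend on $w$. Lemmas \ref{lem:cont} and \ref{lem:model} therefore give
\[|c_n|^{-1}\rho_{f_n}(z_n)^2=\rho_{F_n}(0)^2\longrightarrow 2|q(z)|.\qedhere\]
\end{proof}

Define a surjection
$$\Phi:\bar{\QT_0(S)}\to\P\Met(S)$$
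by sending $\phi$ to $Z(\phi)$ and $[q]$ to $|q|$, both scaled to unit area. Proposition \ref{prop:limit} and Lemma \ref{lem:uniform} give the following.

\begin{corollary}\label{cor:dense}
If $\xi_n\to\xi$ in $\bar{\QT_0(S)}$, then $\Phi(\xi_n)\to\Phi(\xi)$ uniformly, and hence in $\P\Met(S)$. In particular, every half-translation surface $q$ is the limit in $\P\Met(S)$ of the grafted surfaces $Z(nq)$.
\end{corollary}

\section{Topology of the space of grafted surfaces}\label{sec:moduli}

Corollary \ref{cor:dense} already gives the equality displayed in Theorem \ref{main:bord}. In this section we obtain the embedding statements by showing that $\Phi$ is a homeomorphism.

\begin{lemma}\label{lem:inj}
The map $\Phi$ is injective.
\end{lemma}

\begin{proof}
A compatible isometry $\Phi(\xi)\to\Phi(\xi')$ preserves orientation and is $1$-quasiconformal off a finite set, so it is biholomorphic. Thus $\xi$ and $\xi'$ define proportional conformal metrics on one marked Riemann surface. Flat tensors have zeros and Thurston metrics do not, so the two metrics are of the same kind. If they are $|q|$ and $|q'|$, then $q'/q$ has constant modulus and is therefore constant.

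Suppose that they are Thurston metrics. They have the same curvature form, which is non-positive. By (T2) and Gauss--Bonnet, each of the two hyperbolic parts carries all of its mass, so these parts overlap. On the overlap both metrics have curvature $-1$. Hence they are equal, and there both projective structures are the one defined by this hyperbolic metric. The two Schwarzians agree on an open set, and so everywhere.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $W_n=\Phi(\xi_n)$ and $W=\Phi(\xi)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\xi_n\to\xi$ in $\bar{\QT_0(S)}$.
\item $W_n\to W$ in $\P\Met(S)$.
\item There are compatible maps $\psi_n:W_n\to W$ with $\dis\psi_n\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Corollary \ref{cor:dense} shows that (a) implies (b).

\emph{(b) implies (c).} Fix a small $\delta>0$, and let $B_i$ be the open $\delta$-balls around the cone points of $W$. For large $n$ there is a compatible homeomorphism $h:W\to W_n$ that is $(1+\delta)$-bilipschitz outside these balls. Each disc $h(B_i)$ has perimeter $O(\delta)$. After lifting it to the universal cover, any two of its points lie on a geodesic segment with ends on its boundary, so its diameter is $O(\delta)$ too. Hence $\dis h^{-1}=O(\delta)$, with a constant depending only on $W$.

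\emph{(c) implies (a).} We first show that the Riemann surfaces $Y_n$ underlying $W_n$ stay in a compact subset of $\T(S)$. Let $Y$ underlie $W$, and let $\iota$ be its hyperbolic injectivity radius. Choose $r>0$ so that every subset of $W$ of diameter at most $2r$ lies in an open hyperbolic ball of radius $\iota$. Take $n$ so large that $\dis\psi_n\leq r$.

Cut an essential loop $\gamma$ of length $L$ in $W_n$ into $\lceil L/r\rceil$ arcs of length at most $r$. The image of each arc lies in an embedded hyperbolic ball of radius $\iota$. This forces $L>r$, and straightening the images gives $\ell_Y(\gamma)\leq2\iota\lceil L/r\rceil\leq4\iota L/r$. Since $W_n$ is a conformal metric of unit area on $Y_n$, the extremal lengths of simple closed curves satisfy
$$\Ext_{Y_n}(\gamma)\geq\left(\frac{r}{4\iota}\right)^2\ell_Y(\gamma)^2\geq c\,\Ext_Y(\gamma).$$
Here $c>0$ is independent of $n$ and $\gamma$, by compactness of the space of projective measured laminations. Kerckhoff's formula \cite{Ker80} for the Teichm\"uller distance,
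$$d_\T(Y_n,Y)=\frac12\log\sup_\gamma\frac{\Ext_Y(\gamma)}{\Ext_{Y_n}(\gamma)},$$
shows that $(Y_n)$ is bounded. Hence $(\xi_n)$ is relatively compact.

Let $\xi'$ be the limit of a subsequence. Along it, Corollary \ref{cor:dense} and Lemma \ref{lem:uniform} provide compatible maps $h_n:\Phi(\xi')\to W_n$ with $\dis h_n\to0$. By Arzel\`a--Ascoli, a subsequence of $\psi_n\circ h_n$ converges uniformly to a distance-preserving map $\Phi(\xi')\to W$. A uniform limit of compatible maps is compatible, and so onto. Lemma \ref{lem:inj} now gives $\xi'=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bord}]
By Lemma \ref{lem:inj} and Proposition \ref{prop:equiv}, $\Phi$ is a homeomorphism. In its domain, $\QT_0(S)\cong\PT(S)$ is open and dense, with complement $\P_\C\QT(S)$.
\end{proof}

The map $\Phi$ commutes with changes of marking, so the same conclusion holds for unmarked surfaces.

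\section{Orthogeodesic foliation}\label{sec:ortho}

We now turn to Theorems \ref{main:defl} and \ref{main:infl}. This section recalls the map $\O$ and prepares a reduction to multicurves.

\subsection{Definitions}

Write $\re q$ and $\im q$ for the vertical and horizontal measured foliations of $q$, and $\|q\|=i(\re q,\im q)$ for its area. We identify measured foliations with measured laminations, and use three classical results.
\begin{enumerate}[(Q1)]
\item The map $q\mapsto(\re q,\im q)$ is a homeomorphism from $\QT(S)$ onto its image \cite{GM91}.
\item On a given Riemann surface, every measured foliation is $\re q$ for a unique holomorphic $q$ \cite{HM79}.
\item Non-zero differentials $q,q'$ on one Riemann surface satisfy Minsky's inequality $i(\re q,\im q')^2\leq\|q\|\,\|q'\|$, with equality only if $q'$ is a positive multiple of $q$ \cite{GM91,Min93}.
\end{enumerate}

The \emph{orthogeodesic foliation} $\O_\lambda(X)$ is assembled from the fibres of the nearest point projection to $\lambda$, and it measures a path by the length of its projection \cite[Section 5]{CF21}. Explicitly, let $p_l$ be the orthogonal projection of $\tilde X$ onto a geodesic $l$. A Lipschitz path $c$ in $\tilde X$ has measure
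\begin{equation}\label{eq:measure}
\int|dp_{l(t)}(c'(t))|\,dt,\qquad l(t)\text{ a leaf of $\tilde\lambda$ nearest to }c(t).
\end{equation}
For almost every $t$ the choice of $l(t)$ does not matter. Indeed, ties occur only between the countably many boundary leaves. The points equidistant from two leaves form the mirror of a reflection exchanging them, and $c$ is tangent to this mirror at almost every time when it lies on it.

Calderon and Farre \cite{CF21} show that there is a differential $q=\O(X,\lambda)$ with
$$\re q=\O_\lambda(X),\qquad\im q=\lambda,\qquad\|q\|=\ell_X(\lambda).$$
They also prove that $\O:\T(S)\times\ML(S)\to\QT(S)$ is a bijection. We use this last fact only for Theorem \ref{main:infl}, whose statement requires it.

\subsection{Deflation along a multicurve}

We need only the elementary case of the construction in \cite{CF21,Mon24}, and we recall its proof.

\begin{lemma}\label{lem:deflation}
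For a weighted multicurve $\mu$ there is a compatible $1$-Lipschitz map $\D:\Gr(X,\mu)\to\O(X,\mu)$ whose fibres are points or finite trees.
\end{lemma}

\begin{proof}
The surface $\Gr(X,\mu)$ is a union of flat cylinders and compact hyperbolic pieces $P$ with geodesic boundary. The points of $P$ with at least two shortest segments to $\partial P$ form a finite geodesic graph, the spine. The shortest segments from its vertices cut $P$ into bands, one for each edge. Each band is symmetric under reflection in its edge.

For each point of the spine, collapse the star formed by its shortest segments to $\partial P$. The quotient map $\D$ is a homotopy equivalence. The quotient consists of the cylinders, with boundary arcs glued in pairs by isometries, so it is a half-translation surface. The circles of the cylinders form the foliation $\mu$, and the perpendicular segments form $\O_\mu(X)$. By (Q1) the quotient is $\O(X,\mu)$. Finally, $\D$ preserves lengths on the cylinders, and on each half of a band it is the orthogonal projection to a boundary geodesic. So it is $1$-Lipschitz.
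\end{proof}

\subsection{Approximation by multicurves}

Every $\lambda\in\ML(S)$ is a limit of weighted multicurves $\mu_n$ whose supports converge to that of $\lambda$ in the Hausdorff topology. One obtains them by approximating the weights of $\lambda$ by rational ones on thinner and thinner train track neighbourhoods; see \cite{CEG87,PH92}. The next lemma is a special case of the continuity theorem of \cite{CF24}. This case has a short direct proof.

\begin{lemma}\label{lem:approx}
For such a sequence, $\O(X,\mu_n)\to\O(X,\lambda)$ in $\QT(S)$.
\end{lemma}

\begin{proof}
Put $\eta_n=\O_{\mu_n}(X)$, $\eta=\O_\lambda(X)$ and $q=\O(X,\lambda)$. By (Q1) it suffices to prove $\eta_n\to\eta$.

The leaves of $\tilde\mu_n$ nearest to a given point accumulate only on leaves of $\tilde\lambda$ nearest to that point. The integrand in \eqref{eq:measure} is at most $|c'|$. So by dominated convergence the $\eta_n$-measure of any Lipschitz loop tends to its $\eta$-measure. Taking the infimum over a homotopy class gives $\limsup i(\eta_n,\gamma)\leq i(\eta,\gamma)$ for every simple closed curve $\gamma$.

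Thus $(\eta_n)$ is bounded. Any subsequential limit $\eta'$ satisfies $i(\eta',\cdot)\leq i(\eta,\cdot)$ on weighted curves, and by density on all measured foliations. Also
$$i(\eta',\lambda)=\lim i(\eta_n,\mu_n)=\lim\ell_X(\mu_n)=\|q\|.$$
By (Q2), $\eta'=\re q'$ for a differential $q'\neq0$ on the Riemann surface of $q$. Two applications of (Q3) give
$$\|q'\|^2=i(\eta',\im q')^2\leq i(\re q,\im q')^2\leq\|q\|\,\|q'\|,\qquad
\|q\|^2=i(\re q',\im q)^2\leq\|q\|\,\|q'\|.$$
Hence $\|q'\|=\|q\|$, and equality holds in (Q3). So $q'=q$ and $\eta'=\eta$.
\end{proof}

\section{Control of deflation by area}\label{sec:deflation}

In this section we deduce Theorem \ref{main:defl} from the following estimate, in which neither surface is rescaled.

\begin{theorem}\label{th:additive}
Let $Z=\Gr(X,\lambda)$ and $Q=\O(X,\lambda)$. Then $\Area(Z)=\Area(Q)+4\pi(g-1)$, and there is a compatible map $\D:Z\to Q$ such that
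$$0\leq d_Z(x,y)-d_Q(\D(x),\D(y))\leq3\pi g\left(r+r^{-1}\right)$$
for all $x,y\in Z$ and all $0<r<\sys(Q)/4$.
\end{theorem}

The proof compares a tube around a geodesic of $Q$ with a tube around its preimage. We write $N_r$ for the open $r$-neighbourhood of a set.

\begin{lemma}\label{lem:upper}
A geodesic segment $\alpha$ of length $L$ in a half-translation surface of genus $g$ satisfies $\Area N_r(\alpha)\leq2rL+6\pi gr^2$.
\end{lemma}

\begin{proof}
Call the cone points and the two ends of $\alpha$ \emph{special}. A zero of order $m$ has angle $(m+2)\pi\leq3m\pi$, so the angles at the special points add up to at most $3\pi(4g-4)+4\pi\leq12\pi g$. Hence the straight segments of length less than $r$ issuing from special points cover an area of at most $6\pi gr^2$. For any other point of $N_r(\alpha)$, a shortest path to $\alpha$ contains no special point, so it is a straight segment perpendicular to $\alpha$. Such segments cover an area of at most $2rL$.
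\end{proof}

\begin{lemma}\label{lem:lower}
If $K$ is a connected subset of the universal cover of a grafted surface and $x,y\in K$, then $\Area N_r(K)\geq2r\,d(x,y)$.
\end{lemma}

\begin{proof}
The cover is a CAT(0) Riemannian plane. So the nearest point projection onto the segment $[x,y]$ is $1$-Lipschitz, and its fibre over an interior point is the perpendicular geodesic line. Since $K$ is connected, each of these lines meets $K$, and therefore meets $N_r(K)$ in length at least $2r$. The coarea formula gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:additive}]
\emph{Multicurve case.} The area formula follows from (T1). Let $\D$ be the map of Lemma \ref{lem:deflation}. It is $1$-Lipschitz, which gives the first inequality. Let $\alpha$ be a shortest path from $\D(x)$ to $\D(y)$, let $L$ be its length, and put $N=N_r(\alpha)$. Since $\D$ maps $Z\setminus\D^{-1}(N)$ onto $Q\setminus N$ without increasing area,
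\begin{equation}\label{eq:excess}
\Area\D^{-1}(N)\leq\Area N+4\pi(g-1).
\end{equation}

Lift $\D$ and $\alpha$ to the universal covers, and put $K=\tilde\D^{-1}(\tilde\alpha)$. This set contains lifts of $x$ and $y$. It is connected, because $\tilde\D$ is a proper surjection with connected fibres. Moreover $\tilde\D(N_r(K))\subset N_r(\tilde\alpha)$.

The set $N_r(\tilde\alpha)$ is disjoint from its translates. Indeed, suppose that $p$ and a translate $\gamma p$ lie within $r$ of points $a,b\in\tilde\alpha$ respectively. The images of $a$ and $b$ in $Q$ are less than $2r$ apart, and $\alpha$ is a shortest path, so $d(a,b)<2r$. Then $d(p,\gamma p)<4r<\sys(Q)$, so $\gamma$ is trivial.

By equivariance, $N_r(K)$ projects injectively into $\D^{-1}(N)$. Lemma \ref{lem:lower}, inequality \eqref{eq:excess} and Lemma \ref{lem:upper} now give
$$2r\,d_Z(x,y)\leq\Area N_r(K)\leq\Area\D^{-1}(N)\leq2rL+6\pi gr^2+4\pi(g-1).$$
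Dividing by $2r$ proves the second inequality.

\emph{General case.} Take $\mu_n\to\lambda$ as in Lemma \ref{lem:approx}. Then $\O(X,\mu_n)\to Q$ uniformly, and $\Gr(X,\mu_n)\to Z$ uniformly by (T1) and Proposition \ref{prop:limit}(i). By Lemma \ref{lem:uniform}, the areas converge and the distance functions converge uniformly. The flat systoles converge too. By Arzel\`a--Ascoli, a subsequence of the $1$-Lipschitz deflation maps converges uniformly to a compatible map $\D:Z\to Q$. Both inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:defl}]
Put $\ell=\ell_X(\lambda)$ and $A=4\pi(g-1)$. The unit area surfaces $Z_1$ and $Q_1$ are obtained from $Z$ and $Q$ by dividing distances by $\sqrt{\ell+A}$ and $\sqrt\ell$ respectively.

Cone angles exceed $2\pi$, so each $\epsilon$-ball in $Q_1$ has area at least $\pi\epsilon^2$. Hence $\pi\epsilon^2\leq1$, and placing disjoint balls along a shortest path gives $\diam Q_1\leq2/(\pi\epsilon)$.

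Since $\sys(Q)\geq2\epsilon\sqrt\ell>2\epsilon$, Theorem \ref{th:additive} applies with $r=\epsilon/2$. For any pair of points and their images under $\D$,
$$d_{Z_1}-d_{Q_1}=\frac{d_Z-d_Q}{\sqrt{\ell+A}}-d_{Q_1}\left(1-\sqrt{\frac{\ell}{\ell+A}}\right).$$
This is a difference of two non-negative terms, which are bounded respectively by
$$\frac{3\pi g}{\sqrt\ell}\left(\frac\epsilon2+\frac2\epsilon\right)\leq\frac{21g}{\epsilon\sqrt\ell}
\qquad\text{and}\qquad
\frac{2}{\pi\epsilon}\cdot\frac{A}{2\ell}\leq\frac{4g}{\epsilon\sqrt\ell}.$$
So $\D:Z_1\to Q_1$ has distortion at most $21g/(\epsilon\sqrt\ell)$. Since $\D$ is onto, $d_{GH}(Z_1,Q_1)$ is at most half of this.
\end{proof}

\section{Inflation}\label{sec:inflation}

It remains to combine Theorem \ref{main:defl} with the criterion for convergence in Section \ref{sec:moduli}.

\begin{proof}[Proof of Theorem \ref{main:infl}]
The maps $\O$ and $\Gr$ are bijections, and the hyperbolic surfaces correspond to $\lambda=0$. This gives the first claim.

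Consider a sequence converging to $[q]\in\P_\C\QT(S)$. Its terms in $\P_\C\QT(S)$ are covered by Theorem \ref{main:bord}, so we may assume that it consists of differentials $q_n=\O(X_n,\lambda_n)$. Then $\ell_{X_n}(\lambda_n)=\|q_n\|\to\infty$. The unit area surfaces $\Phi([q_n])$ converge uniformly to $\Phi([q])$, and their injectivity radii are bounded away from $0$. Theorem \ref{main:defl} and Lemma \ref{lem:uniform} provide compatible maps
$$\Infl(q_n)\longrightarrow\Phi([q_n])\longrightarrow\Phi([q])$$
whose distortions tend to $0$. By Proposition \ref{prop:equiv}, $\Infl(q_n)\to\Phi([q])=\Infl([q])$.
\end{proof}

\end{document}
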